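\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumitem,mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{A Simple Local Search Approach for Spanning Trees\\ with Chain Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the number of edges a spanning tree may have in each cut of a chain is bounded from below and above. N\"agele and Zenklusen gave a randomized quasi-polynomial algorithm for finding a tree that meets these bounds up to a factor of $1+\eps$ and costs no more than the best tree meeting them exactly. Their proof combines a dynamic program over solutions of linear programs, negatively correlated rounding, and a polyhedral correction of the cost.

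We give a short, elementary proof of their theorem. We keep the outline of the dynamic program and replace the rest by one local search, which swaps single edges to increase the ratio of unspent budget to an exponential penalty. Neither linear programming nor probability is used. The algorithm is deterministic, has the same running time bound, and extends to laminar families of small width.
\end{abstract}

\section{Introduction}

A cheapest spanning tree of a graph $G=(V,E)$ can be found greedily, but the problem becomes hard once we restrict the number of tree edges in given cuts. Bounding all degrees by two already asks for a Hamiltonian path, so one settles for trees that violate the bounds slightly. For degree bounds, F\"urer and Raghavachari~\cite{FR94} obtained an additive violation of one by local search when there are no costs. Singh and Lau~\cite{SL15} obtained the same violation at optimal cost by iterative relaxation.

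Cuts that form a chain or a laminar family are harder to handle, because an edge can lie in many of them. For upper bounds on a laminar family, Bansal, Khandekar, K\"onemann, Nagarajan, and Peis~\cite{BKKNP13} achieved optimal cost with an additive violation of $\Oh(\log|V|)$. Olver and Zenklusen~\cite{OZ18} achieved a constant multiplicative violation for chains without costs, and showed that meeting the bounds exactly is NP-hard. Costs were then incorporated, at a constant-factor loss, by Linhares and Swamy~\cite{LS18} for chains and by Klein and Olver~\cite{KO23} for laminar families. Blauth and Zenklusen~\cite{BZ26} recently removed this loss, with a violation factor of $26$.

All of these algorithms for chains and laminar families round the natural linear relaxation, which cannot give a violation factor below $2$~\cite[Appendix~A]{NZ24}. The only result we know that reaches a factor of $1+\eps$ is the quasi-polynomial algorithm of N\"agele and Zenklusen~\cite{NZ24}. Its analysis has three parts. A dynamic program solves linear programs over spanning tree polytopes to build a fractional tree that is integral on all cuts of small value. This point is rounded by a negatively correlated scheme~\cite{AGMOS17,CVZ10}, and Chernoff bounds control the other cuts. Finally, a theorem on neighboring vertices of $\{0,1\}$-polytopes, or alternatively a Lagrangian argument from~\cite{LS18}, recovers the cost lost in rounding.

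We show that the fractional solutions can be avoided, and with them both the rounding and the repair of the cost.

\subsection{Our results}

For $S\subseteq V$, let $E[S]$ and $\delta(S)$ be the sets of edges with two endpoints and with exactly one endpoint in $S$, respectively. We write $[k]=\{1,\dots,k\}$.

\begin{mdframed}
\textbf{Minimum Chain-Constrained Spanning Tree Problem (MCCST):}
The input is a graph $G=(V,E)$, costs $c\colon E\to\mathbb{R}_{\ge0}$, a chain $\emptyset\subsetneq S_1\subsetneq\dots\subsetneq S_k\subsetneq V$, and integers $a_h,b_h\ge 0$ for $h\in[k]$. The task is to find a cheapest spanning tree $T$ with $a_h\le|T\cap\delta(S_h)|\le b_h$ for all $h\in[k]$.
\end{mdframed}

We assume that an optimal solution $\OPT$ exists, and fix $\eps\in(0,1]$; for larger $\eps$, one uses $\eps=1$. An edge set $Q$ \emph{respects} the cut $S_h$ if
\[
\frac{a_h}{1+\eps}\le|Q\cap\delta(S_h)|\le(1+\eps)\,b_h .
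\]
A \emph{$(1,1+\eps)$-approximation} returns a spanning tree that respects all cuts and costs at most $c(\OPT)$. We prove the main theorem of~\cite{NZ24}, with a deterministic algorithm in place of a randomized one.

\begin{theorem}\label{thm:chain}
MCCST has a deterministic $(1,1+\eps)$-approximation with running time $|V|^{\Oh(\log|V|/\eps^2)}$.
\end{theorem}

Costs are only added and compared, so the number of operations does not depend on their size. The proof is self-contained apart from Hall's theorem and basic facts on matroids, such as the greedy algorithm.

In the \emph{minimum laminarly constrained spanning tree} problem (MLCST), the chain is replaced by a nonempty laminar family $\cL$ of cuts, with bounds $a_L,b_L$ for $L\in\cL$. The \emph{width} of $\cL$ is the largest number of pairwise disjoint members. A few more lines give the deterministic form of~\cite[Theorem~2]{NZ24}.

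\begin{theorem}\label{thm:laminar}
MLCST has a deterministic $(1,1+\eps)$-approximation with running time $|V|^{\Oh(w\log|V|/\eps^2)}$, where $w$ is the width of $\cL$.
\end{theorem}

The dynamic program we use is a streamlined form of the one in~\cite{NZ24}, which builds on work on Path TSP~\cite{TV19,Zen19}. From~\cite{NZ24} we take the guessing of the edges and the outside connectivity at small cuts, the extension of one stored solution per guess, and the successive replacements in Section~\ref{sec:laminar}. Storing integral solutions also appears there, in the laminar case.

Our contribution is the local search of Section~\ref{sec:search}, which controls the cost, the upper bounds, and the lower bounds in one averaging argument. It has familiar ancestors. Edge swaps were used for degree bounds in~\cite{FR94}, and together with costs in~\cite{KR02,CRRT09}. Exponential penalties are standard for packing problems~\cite{PST95}. Keeping one best solution for each rounded value of a second objective is a device known from knapsack approximation schemes~\cite{IK75}.

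\paragraph{Organization of the paper}
Section~\ref{sec:overview} presents the algorithm and derives Theorem~\ref{thm:chain} from two statements. The one on the dynamic program is proved in Section~\ref{sec:dp}, and the one on the local search in Section~\ref{sec:search}. Section~\ref{sec:laminar} proves Theorem~\ref{thm:laminar}.

\section{Overview of our approach for MCCST}\label{sec:overview}

Parallel edges lie in the same cuts, so we keep only a cheapest one and assume that $G$ is simple, with $|V|\ge2$. Set
\[
n:=|V|^2,\qquad \gamma:=\frac{1}{\lceil 6/\eps\rceil},\qquad \tau:=\frac{3\lceil\log_2 n\rceil}{\gamma^2}.
\]
Then $n\ge4$ bounds the number of edges and of cuts, and $\tau=\Oh(\log|V|/\eps^2)$ is an integer. A set $S\subseteq V$ is \emph{small} for a spanning tree $T$ if $|T\cap\delta(S)|\le\tau$. We handle the small cuts of $\OPT$ by enumeration. The other cuts are handled by the following theorem, which does not need the chain structure.

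\begin{theorem}\label{thm:search}
Consider a matroid on a ground set $E$ with $|E|\le n$, given by an independence oracle, costs $c\colon E\to\mathbb{R}$, and $m\le n$ sets $E_1,\dots,E_m\subseteq E$ with integer bounds $\ell_h\ge\tau$ and $u_h$. There is a deterministic algorithm, running in time polynomial in $n$ and $1/\eps$, that returns either a basis or nothing and has the following guarantee. If a basis $T^*$ satisfies $\ell_h\le|T^*\cap E_h|\le u_h$ for all $h\in[m]$, then the algorithm returns a basis $T$ with
\[
c(T)\le c(T^*)\qquad\text{and}\qquad\frac{\ell_h}{1+\eps}\le|T\cap E_h|\le(1+\eps)\,u_h\quad\text{for all }h\in[m].
\]
\end{theorem}

We apply this theorem between consecutive small cuts. To link the applications, we record at a small cut which tree edges cross it and which of their inner endpoints are joined through the outside. Let $D(S):=E[S]\cup\delta(S)$ be the set of edges touching $S$.

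\begin{definition}\label{def:state}
A \emph{state} at $S\subseteq V$ is a triple $s=(S,F,\pi)$, where $F\subseteq\delta(S)$ has at most $\tau$ edges, and $\pi$ is a partition of $S$ in which every vertex not incident to $F$ is a singleton. Let $G[S]/\pi$ be the multigraph obtained from $(S,E[S])$ by identifying the vertices of each part, and let
\[
\cB(s):=\{U\cup F \mid U\text{ is a spanning tree of }G[S]/\pi\},
\]
with $\cB(s):=\{\emptyset\}$ for $S=\emptyset$. If $S$ is small for a spanning tree $T$, the \emph{state of $T$ at $S$} has $F=T\cap\delta(S)$, and two vertices of $S$ are in the same part of $\pi$ if and only if they are connected in $T\setminus E[S]$.
\end{definition}

Suppose that we prescribe for some edges whether they are used. The members of $\cB(s)$ that obey this prescription, if there are any, are the bases of a matroid on $E$. Indeed, it is a minor of the graphic matroid of $G[S]/\pi$, with the forced edges and $F$ added as coloops and all other edges added as loops. Nonemptiness of this family and independence in this matroid are easy to test.

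Let $S_0:=\emptyset$ and $S_{k+1}:=V$. There is exactly one state at each of these two sets. The algorithm stores at most one edge set $P(s)\in\cB(s)$ for each state $s$.

\begin{mdframed}
\textbf{Algorithm 1: $(1,1+\eps)$-approximation for MCCST}
\begin{enumerate}[label=\arabic*.,leftmargin=*,itemsep=2pt]
\item Set $P(s):=\emptyset$ for the state $s$ at $S_0$.
\item For $i=1,\dots,k+1$ and each state $s$ at $S_i$:
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item For each $j<i$ and each state $s'$ at $S_j$ with $P(s')$ defined, consider the family
\[
\{Q\in\cB(s)\mid Q\cap D(S_j)=P(s')\}.
\]
If it is nonempty, apply Theorem~\ref{thm:search} to its matroid, with the sets $\delta(S_h)$ and the bounds $\ell_h=\max\{a_h,\tau\}$ and $u_h=b_h$ for $j<h<i$.
\item Let $P(s)$ be a cheapest of the returned sets that respect $S_h$ for all $h\in[k]$ with $h\le i$. If there is none, leave $P(s)$ undefined.
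\end{enumerate}
\item Return $P(s)$ for the state $s$ at $V$.
\end{enumerate}
\end{mdframed}

\begin{lemma}\label{lem:dp}
Let $i\in\{0,\dots,k+1\}$ be such that $S_i$ is small for $\OPT$, and let $s$ be the state of $\OPT$ at $S_i$. Then $P(s)$ is defined, and $c(P(s))\le c(\OPT\cap D(S_i))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
The set $V$ is small for $\OPT$. By Lemma~\ref{lem:dp}, the output is therefore defined and costs at most $c(\OPT)$. For the state $s$ at $V$, the family $\cB(s)$ consists of the spanning trees of $G$. So the output is a spanning tree, and it respects all cuts by Step~2(b).

At each $S_i$, there are at most $(n+1)^\tau$ choices for $F$, and then at most $n^\tau$ choices for $\pi$. Theorem~\ref{thm:search} is applied at most once for each pair of states. The running time is thus $n^{\Oh(\tau)}=|V|^{\Oh(\log|V|/\eps^2)}$.
\end{proof}

\section{The dynamic programming approach for MCCST}\label{sec:dp}

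The state of a tree at $S$ determines how its edges inside $S$ can be replaced.

\begin{observation}\label{obs:replace}
Let $s$ be the state of a spanning tree $T$ at $S$. Then $T\cap D(S)\in\cB(s)$. Moreover, for every $Q\in\cB(s)$, the set $Q\cup(T\setminus D(S))$ is a spanning tree that agrees with $T$ outside $E[S]$.
\end{observation}

\begin{proof}
This is trivial for $S=\emptyset$. Otherwise, write $s=(S,F,\pi)$ and $R:=T\setminus E[S]$. Since $T$ is connected, every component of the forest $(V,R)$ meets $S$. Contracting $R$ therefore turns $(V,R\cup E[S])$ into $G[S]/\pi$. Hence a set $U\subseteq E[S]$ is a spanning tree of $G[S]/\pi$ if and only if $U\cup R$ is a spanning tree of $G$. Both claims follow, because $R=F\cup(T\setminus D(S))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
We use induction on $i$, the case $i=0$ being clear. For $i\ge 1$, let $j<i$ be the largest index such that $S_j$ is small for $\OPT$, and let $s'$ be the state of $\OPT$ at $S_j$. By the induction hypothesis and Observation~\ref{obs:replace},
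\[
T:=P(s')\cup(\OPT\setminus D(S_j))
\]
is a spanning tree with $c(T)\le c(\OPT)$ that agrees with $\OPT$ outside $E[S_j]$. As $E[S_j]\subseteq E[S_i]$, the state of $T$ at $S_i$ is also $s$, and $T^*:=T\cap D(S_i)$ costs at most $c(\OPT\cap D(S_i))$.

We have $T^*\in\cB(s)$ by Observation~\ref{obs:replace}, and $T^*\cap D(S_j)=P(s')$. So $T^*$ is a basis of the matroid that Step~2(a) considers for $s$ and $s'$. For $j<h<i$, we have $T^*\cap\delta(S_h)=\OPT\cap\delta(S_h)$, and by the choice of $j$, the size of this set lies between $\max\{a_h,\tau\}$ and $b_h$. Theorem~\ref{thm:search} thus returns a set $Q$ with $c(Q)\le c(T^*)$ that respects $S_h$ for $j<h<i$.

The set $Q$ also respects $S_h$ for $1\le h\le j$, because it agrees with $P(s')$ on $D(S_j)\supseteq\delta(S_h)$. If $i\le k$, it respects $S_i$, because it agrees with $\OPT$ on $\delta(S_i)$. Hence $Q$ is eligible in Step~2(b), and $c(P(s))\le c(Q)\le c(\OPT\cap D(S_i))$.
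\end{proof}

\section{Local search for large cuts in matroids}\label{sec:search}

We now prove Theorem~\ref{thm:search}. The algorithm first replaces each $u_h$ by $\min\{u_h,n\}$, and returns nothing if then $\ell_h>u_h$ for some $h$. So we may assume $\tau\le\ell_h\le u_h\le n$.

For a basis $T$, let $v_h(T)$ be the distance from $|T\cap E_h|$ to the set
\[
I_h:=\mathbb{Z}\cap[(1-2\gamma)\ell_h,\ (1+2\gamma)u_h],
\]
and define the \emph{penalty}
\[
\Phi(T):=1+\sum_{h\in[m]}(1+\gamma)^{v_h(T)} .
\]
Since $v_h(T)\le n$, we have $1\le\Phi(T)\le1+n2^n<4^n$.

It suffices to find a basis with $c(T)\le c(T^*)$ and $\Phi(T)<n^3$. Indeed, $(1+\gamma)^{1/\gamma}\ge2$ gives $(1+\gamma)^{\gamma\tau}\ge2^{\gamma^2\tau}\ge n^3$. So such a basis has $v_h(T)<\gamma\tau\le\gamma\ell_h$, and therefore
\begin{equation}\label{eq:enough}
\frac{\ell_h}{1+\eps}\le(1-3\gamma)\ell_h\le|T\cap E_h|\le(1+3\gamma)u_h\le(1+\eps)u_h\qquad\text{for all }h\in[m].
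\end{equation}

\subsection{Existence of a good swap}

Two bases are \emph{neighbors} if one arises from the other by swapping a single element. Fix a basis $T^*$ as in Theorem~\ref{thm:search}. We use Brualdi's exchange lemma, and include its standard proof.

\begin{lemma}[\cite{Bru69}]\label{lem:exchange}
Let $T$ be a basis and $d:=|T^*\setminus T|$. Then $T$ has neighbors $T_1,\dots,T_d$ such that the corresponding swaps add each element of $T^*\setminus T$ once and remove each element of $T\setminus T^*$ once.
\end{lemma}

\begin{proof}
An element $f\in T^*\setminus T$ can be swapped with any element of $T\setminus T^*$ on the unique circuit in $T\cup\{f\}$. For $A\subseteq T^*\setminus T$, let $A'$ be the set of all such partners of elements of $A$. Then $(T\cap T^*)\cup A'$ spans the independent set $(T\cap T^*)\cup A$, so $|A'|\ge|A|$. Now apply Hall's theorem.
\end{proof}

Summed over these $d$ swaps, the changes of the cost add up to $c(T^*)-c(T)$, and those of $|T\cap E_h|$ add up to $|T^*\cap E_h|-|T\cap E_h|$. A large penalty decreases on average.

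\begin{lemma}\label{lem:drift}
If $\Phi(T)\ge n^3$, then the neighbors from Lemma~\ref{lem:exchange} satisfy $\sum_{i=1}^d\Phi(T_i)\le(d-3)\,\Phi(T)$.
\end{lemma}

\begin{proof}
Fix $h\in[m]$, and write $t:=|T\cap E_h|$, $t^*:=|T^*\cap E_h|$, and $v:=v_h(T)$. Each swap changes $v_h$ by at most one. Suppose that $d^+$ of the swaps increase it and $d^-$ decrease it. The changes of the $h$-th term of $\Phi$ then add up to
\[
\Delta_h=-\frac{\gamma}{1+\gamma}\,\bigl(d^--(1+\gamma)d^+\bigr)\,(1+\gamma)^v .
\]
If $v=0$, then $\Delta_h\le\gamma d\le n$. Otherwise, one of two cases holds.
\begin{enumerate}[label=(\roman*)]
\item $t>(1+2\gamma)u_h$. Then $d^--d^+=t-t^*$. Also $d^+\le t^*$, since a swap that increases $v_h$ adds an element of $T^*\cap E_h$. Thus $d^--(1+\gamma)d^+\ge t-(1+\gamma)t^*\ge\gamma u_h\ge\gamma\tau$.
\item $t<(1-2\gamma)\ell_h$. Then $d^--d^+=t^*-t$. Also $d^+\le t$, since a swap that increases $v_h$ removes an element of $T\cap E_h$. Thus $d^--(1+\gamma)d^+\ge t^*-(1+\gamma)t\ge\gamma\ell_h\ge\gamma\tau$.
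\end{enumerate}
In both cases $\Delta_h\le-4(1+\gamma)^v$, because $\gamma^2\tau\ge6\ge4(1+\gamma)$. So $\Delta_h\le n+4-4(1+\gamma)^{v}$ holds for every value of $v$. Summing over $h$ and using $(n+2)^2\le n^3\le\Phi(T)$ gives
\[
\sum_{i=1}^d\bigl(\Phi(T_i)-\Phi(T)\bigr)\le n(n+4)-4\bigl(\Phi(T)-1\bigr)=(n+2)^2-4\Phi(T)\le-3\Phi(T).\qedhere
\]
\end{proof}

To take the cost into account, fix a budget $B>c(T^*)$ so close to $c(T^*)$ that no basis has a cost strictly between the two. Define
\[
\rho(T):=\frac{B-c(T)}{\Phi(T)}\qquad\text{and}\qquad\lambda:=1+\frac1n .
\]
Then $\rho(T)>0$ holds if and only if $c(T)\le c(T^*)$.

\begin{lemma}\label{lem:ratio}
Every basis $T$ with $\rho(T)>0$ and $\Phi(T)\ge n^3$ has a neighbor $T'$ with $\rho(T')\ge\lambda^2\rho(T)$.
\end{lemma}

\begin{proof}
Take the neighbors from Lemma~\ref{lem:exchange}. As penalties are positive, Lemma~\ref{lem:drift} forces $d\ge4$. Moreover,
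\[
\sum_{i=1}^d\bigl(B-c(T_i)\bigr)=d\bigl(B-c(T)\bigr)-\bigl(c(T^*)-c(T)\bigr)\ge(d-1)\bigl(B-c(T)\bigr).
\]
By Lemma~\ref{lem:drift} and $d\le n$, the average of the $\rho(T_i)$ with weights $\Phi(T_i)$ is therefore
\[
\frac{\sum_i(B-c(T_i))}{\sum_i\Phi(T_i)}\ge\frac{d-1}{d-3}\,\rho(T)=\Bigl(1+\frac1{d-2}\Bigr)\Bigl(1+\frac1{d-3}\Bigr)\rho(T)\ge\lambda^2\rho(T).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:search}}

If $B$ were known, we could start at a cheapest basis and increase $\rho$ by swaps until the penalty is below $n^3$. Since it is not, we keep one basis for each approximate value of the penalty. Let $N:=2n^2$, so that $\lambda^N\ge4^n$. The \emph{level} of a basis $T$ is $\lfloor\log_\lambda\Phi(T)\rfloor\in\{0,\dots,N-1\}$.

\begin{mdframed}
\textbf{Algorithm 2: Local search for Theorem~\ref{thm:search}}
\begin{enumerate}[label=\arabic*.,leftmargin=*,itemsep=2pt]
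\item Find a cheapest basis $T_0$ greedily, and set $\cT_0:=\{T_0\}$.
\item For $r=1,\dots,N$, list all neighbors of members of $\cT_{r-1}$. Form $\cT_r$ by keeping one cheapest listed basis from each level that occurs.
\item Return a cheapest $T\in\cT_0\cup\dots\cup\cT_N$ with $\Phi(T)<n^3$, if there is one.
\end{enumerate}
\end{mdframed}

Each of the $N$ rounds examines at most $Nn^2$ bases, and penalties are rational numbers of polynomial size. So the running time is polynomial.

By~\eqref{eq:enough}, it remains to show that some kept basis has $\rho(T)>0$ and $\Phi(T)<n^3$. Suppose not. We claim that each $\cT_r$ then contains a basis $T$ with $\rho(T)\ge\lambda^r\rho(T_0)>0$. This holds for $r=0$, since $c(T_0)\le c(T^*)$. If it holds for $T\in\cT_r$ with $r<N$, then $\Phi(T)\ge n^3$, and Lemma~\ref{lem:ratio} gives a neighbor $T'$ with $\rho(T')\ge\lambda^2\rho(T)$. The basis $T''\in\cT_{r+1}$ on the level of $T'$ satisfies $c(T'')\le c(T')$ and $\Phi(T'')\le\lambda\Phi(T')$. Hence $\rho(T'')\ge\rho(T')/\lambda\ge\lambda\rho(T)$, which proves the claim.

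For $r=N$, we obtain a basis $T$ with
\[
B-c(T)\ge\rho(T)\ge4^n\rho(T_0)>B-c(T_0),
\]
where we used $\Phi(T)\ge1$ and $\Phi(T_0)<4^n$. This contradicts the choice of $T_0$ as a cheapest basis, and completes the proofs of Theorems~\ref{thm:search} and~\ref{thm:chain}.\qed

\section{Extension to MLCST}\label{sec:laminar}

Note that $|\cL|\le2|V|\le n$. We process the states $s$ at the sets $S\in\cL\cup\{V\}$ in order of increasing $|S|$. For each $s$, we try all choices of $p\in\{0,\dots,w\}$ states $s_1,\dots,s_p$ at pairwise disjoint sets $L_1,\dots,L_p\in\cL$ with $L_j\subsetneq S$ and $P(s_j)$ defined. If the family
\begin{equation}\label{eq:family}
\{Q\in\cB(s)\mid Q\cap D(L_j)=P(s_j)\text{ for all }j\in[p]\}
\end{equation}
is nonempty, we apply Theorem~\ref{thm:search} to its matroid. The constraints are given by the \emph{remaining} cuts, namely those $L\in\cL$ with $L\subsetneq S$ that are not contained in any $L_j$, with the bounds $\max\{a_L,\tau\}$ and $b_L$. We let $P(s)$ be a cheapest returned set that respects all $L\in\cL$ with $L\subseteq S$, if there is one.

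\begin{lemma}\label{lem:laminar}
Let $T$ be a spanning tree, and let $S\in\cL\cup\{V\}$ be small for $T$. Assume that $a_L\le|T\cap\delta(L)|\le b_L$ for all $L\in\cL$ with $L\subseteq S$. If $s$ is the state of $T$ at $S$, then $P(s)$ is defined and $c(P(s))\le c(T\cap D(S))$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. Let $L_1,\dots,L_p$ be the maximal sets among the members of $\cL$ that are strictly contained in $S$ and small for $T$. They are disjoint, so $p\le w$. Put $T_0:=T$. For $j=1,\dots,p$, let $s_j$ be the state of $T_{j-1}$ at $L_j$, and put
\[
T_j:=P(s_j)\cup(T_{j-1}\setminus D(L_j)).
\]
Each step is well defined. The earlier steps changed no edge of $D(L_j)$, so $T_{j-1}$ agrees with $T$ on this set, and the induction hypothesis applies to $T_{j-1}$ and $L_j$. By Observation~\ref{obs:replace}, $T_j$ is then a spanning tree with $c(T_j)\le c(T_{j-1})$ that differs from $T_{j-1}$ only within $E[L_j]$.

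Thus $T_p$ agrees with $T$ outside $E[L_1]\cup\dots\cup E[L_p]\subseteq E[S]$. It follows that $T^*:=T_p\cap D(S)$ belongs to the family~\eqref{eq:family} and costs at most $c(T\cap D(S))$. A remaining cut $L$ is not small for $T$, and each $L_j$ is contained in $L$ or disjoint from it. So $T^*\cap\delta(L)=T\cap\delta(L)$, and this set has between $\max\{a_L,\tau\}$ and $b_L$ edges.

Theorem~\ref{thm:search} therefore returns a set $Q$ with $c(Q)\le c(T^*)$ that respects the remaining cuts. It respects the cuts contained in $L_j$ because $P(s_j)$ does. If $S\in\cL$, it respects $S$ because it agrees with $T$ on $\delta(S)$. Hence $P(s)$ is defined, and $c(P(s))\le c(Q)\le c(T\cap D(S))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laminar}]
Return $P(s)$ for the state $s$ at $V$. By Lemma~\ref{lem:laminar} with $T=\OPT$, this is a spanning tree of cost at most $c(\OPT)$, and it respects all cuts by construction. There are $n^{\Oh(\tau)}$ states, and Theorem~\ref{thm:search} is applied at most once for each tuple of at most $w+1$ of them. The running time is thus $n^{\Oh(w\tau)}=|V|^{\Oh(w\log|V|/\eps^2)}$.
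\end{proof}

\end{document}
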